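# Extreme Calabi–Yau hypersurfaces and the twist map

Claude

*Autonomous unpublished manuscript*

## Introduction

The twist map of Hunt and Schimmrigk [HS] presents a weighted hypersurface, whose equation separates into two groups of variables, as a cyclic quotient of a product. Such a hypersurface has rational fibrations of constant modulus. Two existence theorems are drawn from this in [HS]: the extreme Euler characteristics $\pm960$ of Calabi–Yau threefolds occur for twist images, and a Calabi–Yau threefold can have two K3-fibrations of constant modulus. We extend the first to a sharp bound in every dimension, and we prove converses to both.

Let $s_1,s_2,\ldots=2,3,7,43,1807,\ldots$ be Sylvester's sequence, so that $t_i=s_1\cdots s_i$, $t_0=1$ and $s_{i+1}=t_i+1$. In dimension $n$ put
$$t=t_n,\qquad \mu=(s_1-1)\cdots(s_n-1).$$
We write $\chi(X)$ for the orbifold Euler characteristic and $b(X)$ for the sum of the orbifold Betti numbers. These are the usual invariants of a crepant resolution when one exists.

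**Theorem 1:** *Let $X$ be a quasismooth Calabi–Yau weighted hypersurface of any dimension $n\ge3$. Then*
$$|\chi(X)|\le(2t-4)\mu\quad(n\text{ odd}),\qquad |\chi(X)|\le 2t\mu\quad(n\text{ even}).$$
*The values $\pm(2t-4)\mu$ for odd $n$, and $2t\mu$ for even $n$, are attained by images of the twist map.*

For $n=3,4,5$ the bounds are $960$, $1\,820\,448$ and $5\,940\,922\,821\,120$. The first two are known from the computer classifications [KlS], [KS2], [LSW], and we take them from there. Our proof covers all remaining dimensions and uses no computer.

The examples are the hypersurfaces $X_1,X_2,X_3$ given by $x_1^{s_1}+\cdots+x_n^{s_n}+f(y,z)=0$, where respectively
$$f=y^{2t}+z^{2t},\qquad f=y^{t+1}+z^{t(t+1)},\qquad f=y^{2t}z+z^{2t-1}.$$
These families are due to Esser, Totaro and Wang [ETW, Theorem 5.1], who proved that $b(X_i)=2t\mu$, that $\chi(X_i)=2t\mu$ for even $n$, and that $\chi(X_i)=-(2t-4)\mu,\ 0,\ (2t-4)\mu$ for odd $n$. Singh [Si] built smooth examples from them. Conjecture 5.3 of [ETW] says that these values are extreme among all projective varieties with quotient singularities and trivial canonical class. We obtain the bounds from the following rigidity theorem.

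**Theorem 2:** *Let $n\ge5$, and let $X$ be a quasismooth Calabi–Yau weighted hypersurface of dimension $n$, or its quotient by a finite diagonal group preserving the holomorphic volume form. Suppose that*
$$b(X)>(2t-t_{n-1}/4)\,\mu .$$
*Then, keeping the weights and the group, the hypersurface deforms to an image of the twist map whose quotient is birational to $X_1$, $X_2$ or $X_3$.*

*In particular $b\le2t\mu$, and the bounds of Theorem 1 hold, for all such hypersurfaces and quotients. For odd $n\ge 5$, exactly one weight system gives hypersurfaces with $\chi=-(2t-4)\mu$, and exactly $n+1$ give $\chi=(2t-4)\mu$.*

We do not prove Theorem 2 for $n\le4$, and our method does not reach the conjecture of [ETW] for general varieties. The last result concerns the other existence theorem.

**Theorem 3:** *A smooth projective Calabi–Yau threefold with two different K3-fibrations of constant modulus is birational to $(C\times C'\times E)/\Gamma$, where $C,C'$ are curves, $E$ is an elliptic curve and $\Gamma$ is a finite group acting factorwise. There is a Calabi–Yau threefold with infinitely many such fibrations.*

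Theorems 1 and 2 are proved in sections 1–4, and Theorem 3 in section 5. Several tools are borrowed. The pointer graph is from [KS1] and the transposed weights are from [BH]. Inequalities like those of Lemmas 1.1 and 1.2 are familiar for lattice simplices with one interior point [P], [AKN]. Section 3.1 adapts Soundararajan's argument [So].

## 1 General properties of weighted Calabi–Yau hypersurfaces

### 1.1 Notations

Let $N=n+2$. Let $W(x_1,\ldots,x_N)$ have degree 1 for positive rational weights $q_i$ with $\sum q_i=1$, and no critical point except $0$. Put $m_i=1/q_i$. No variable divides $W$, and by counting dimensions:

**(Q)** *On the span of any $r$ coordinate axes, at least $r$ partial derivatives of $W$ are not identically zero.*

Let $G$ be a finite group of diagonal matrices of determinant 1 which preserves $W$ and contains $J=\mathrm{diag}(e^{2\pi\sqrt{-1}q_i})$. Put $D=|G|$, and let $X$ be the quotient of the hypersurface $\{W=0\}$ by $G$. The hypersurface itself is the case $G=\langle J\rangle$. Write $\mathrm{Fix}\,g=\{i:g_i=1\}$ and $G_K=\{g: K\subset\mathrm{Fix}\,g\}$.

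For $I=\mathrm{Fix}\,g$, the restriction $W_I$ to the variables in $I$ again has an isolated critical point. Let $h(I)$ be the dimension of the $G$-invariant reduced cohomology of $\{W_I=1\}$, with $h(\emptyset)=1$. The main theorem of Chiodo and Ruan [CR] gives
$$b=b(X)=\sum_{g\in G}h(\mathrm{Fix}\,g),\qquad \chi(X)=\sum_{g\in G}(-1)^{|\mathrm{Fix}\,g|}h(\mathrm{Fix}\,g).\tag{1}$$
The cohomology in question is the Jacobian ring twisted by the volume form. On it $g$ has graded trace $\prod_{I}(g_iT^{q_i}-T)/(1-g_iT^{q_i})$. Letting $T\to1$, we find
$$h(I)=\frac1D\sum_{g\in G}(-1)^{|I\setminus \mathrm{Fix}\,g|}\prod_{i\in I\cap\mathrm{Fix}\,g}(m_i-1).\tag{2}$$
So $b$ and $\chi$ depend only on the weights and on $G$. We also use Yasuda's theorem [Y]: birational projective varieties with quotient singularities and trivial canonical class have the same orbifold Hodge numbers.

### 1.2 The twist map

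Suppose $W=P(x')-Q(x'')$ in disjoint sets of variables. Scale the weights to coprime integers, and let $v_0,w_0$ be the greatest common divisors of the weights of $x'$ and of $x''$. They are coprime, as the construction requires (see [GKY]), so the degree is $\ell v_0w_0$ for an integer $\ell$. Then $\{W=0\}$ is the twist image of $\{x_0^\ell+P=0\}\times\{y_0^\ell+Q=0\}$ [HS, Lemma 3.1]. In particular $X_1,X_2,X_3$ are twist images, with $\ell=t$.

### 1.3 The exponent matrix

From here to the end of section 4 we assume $n\ge5$. Let $\Lambda\subset\mathbf Z^N$ be the lattice of exponents of $G$-invariant Laurent monomials. It has index $D$, it contains $\mathbf 1=(1,\ldots,1)$, and its elements have integral degree.

By (Q), for each $i$ there is an invariant monomial of degree 1 of the form $x_i^{e_i}$ or $x_i^{e_i}x_{\pi(i)}$, with $\pi(i)\neq i$ and $e_i\ge2$. In the second case we say that $i$ *points to* $\pi(i)$. We choose one such monomial for each $i$, **taking a pure power whenever an invariant one of degree 1 exists**, whether or not it occurs in $W$.

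Let $E$ be the matrix whose rows $E_i$ are the chosen exponents. Then
$$\det E=\prod_ie_i\cdot\prod_{\text{cycles }C\text{ of }\pi}\Big(1-(-1)^{|C|}\prod_{i\in C}e_i^{-1}\Big)>0.\tag{3}$$
Let $L$ be the matrix with rows $L_i=E_i-\mathbf 1\in\Lambda$. Its off-diagonal entries are $-1$, except that $L_{i,\pi(i)}=0$. Define $p$ by $p^TE=\mathbf 1^T$. Then $Lq=0$, $p^TL=0$ and $\sum p_i=1$. Let $\Delta_K$ be the principal minor of $L$ on $K$.

**Lemma 1.1** *All $p_j\ge0$, and $p_j=0$ only if every other index points to $j$. For $|K|\le n$ and $x=q$ or $p$, we have*
$$\Delta_K\ge1,\qquad \Delta_K\prod_{i\in K}x_i\le1-\sum_{i\in K}x_i .$$

**Proof:** The matrix $L\,\mathrm{diag}(q)$ is the Laplacian of the directed graph with an edge $i\to j$ of weight $q_j$ for each $j\ne i,\pi(i)$. By the matrix-tree theorem, $\Delta_K\prod_Kq_i$ is the total weight of the spanning forests rooted in $K^c$. If $|K|\le n$, every vertex of $K$ has an edge to $K^c$, so the integer $\Delta_K$ is positive. Adding the missing edges gives the Laplacian $\mathrm{Id}-\mathbf 1q^T$, whose minor is $1-\sum_Kq_i$.

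From $L=E(\mathrm{Id}-q\mathbf 1^T)$ we get $\mathrm{adj}\,L=(\det E)\,qp^T$. So $p_j$ is a positive multiple of the weight of the spanning trees rooted at $j$. Such a tree exists once there is an edge $i\to j$, because every other vertex has an edge to $i$ or to $j$. The inequality for $p$ now follows in the same way from $L^T\mathrm{diag}(p)$. $\square$

The equations $e_iq_i+q_{\pi(i)}=1$ and $e_ip_i+\sum_{\pi(l)=i}p_l=1$ give
$$p_i,\,q_i\le\frac1{e_i}\le\min\Big(\frac12,2q_i\Big),\qquad e_ip_i\le\prod_{\pi(l)=i}(1-p_l).\tag{4}$$

### 1.4 Stabilizers

**Lemma 1.2** *If $j\notin K$, then $|G_K|\le q_j\prod_{i\notin K}m_i$.*

**Proof:** We first show that $q$ is the only point $\nu$ of the dual lattice $\Lambda^\vee$ with positive coordinates of sum 1. Let $\lambda=\min\nu_i/q_i\in(0,1]$ and $\xi=\nu-\lambda q\ge0$. The entries of $E\nu$ are positive integers, so $L\xi=E\nu-\mathbf 1\ge0$. A row $i$ with $\xi_i=0$ shows that $\xi$ has at most one nonzero coordinate. Pairing $\nu$ with a monomial of $W$ that avoids this variable gives $\lambda\in\mathbf Z$. Hence $\nu=q$.

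Now consider the points of $\Lambda^\vee$ which vanish on $K$ and have coordinate sum 0. In the coordinates outside $K\cup\{j\}$ they form a lattice of covolume $1/|G_K|$. If the lemma failed, Minkowski's theorem would give a nonzero such point $\nu$ with $|\nu_i|<q_i$ for $i\ne j$. Choose its sign so that $\nu_j\ge0$. Then $q+\nu$ contradicts the first paragraph. $\square$

## 2 Estimates for the orbifold cohomology

Order the variables so that $q_1\ge\cdots\ge q_N$. Put $S=\{1,\ldots,n\}$, and denote the last two indices by $y,z$. Write $\Delta_k=\Delta_{\{1,\ldots,k\}}$ and
$$\sigma_j=\sum_{i>j}q_i,\qquad \sigma=\sigma_n,\qquad \theta_j=\prod_{i\le j}(1-q_i),$$
$$Z=\frac{m_1\cdots m_n}{\sigma},\qquad M=m_1\cdots m_{n+1}\le2Z,\qquad \varepsilon_j=2^jq_j\theta_{j-1}M.$$
For $k\le n$, let $b_k$ be the part of the sum (1) for $b$ with $\mathrm{Fix}\,g\subset\{1,\ldots,k\}$.

### 2.1 Separating the two main terms

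**Lemma 2.1** *We have $b\le2M+\sum_{j=1}^{n+1}\varepsilon_j$. If $k\le n$ and $\Delta_k=1$, then*
$$b\le b_k+\frac1D\prod_{i=1}^N(m_i-1)+2\sum_{j=k+1}^{n+1}\varepsilon_j .$$

**Proof:** Dropping the signs in (2) gives
$$h(I)\le\sum_{K\subset I}\omega_K,\qquad \omega_K=\frac{|G_K|}D\prod_{i\in K}(m_i-2).$$
Hence $b\le\sum_K\omega_K|G_K|$. For $i\in K$ we have $|G_K|/D\le q_i$, since $J$ acts on $x_i$ with order at least $m_i$. By this and Lemma 1.2, the empty set and the full set each contribute at most $M$. For any other $K$,
$$\omega_K|G_K|\le Mq_j\prod_{i\in K}(1-2q_i),\qquad j=\min(\max K,\max K^c).$$
Given $j$, there are two choices for $K\cap\{j,\ldots,N\}$. These sets therefore contribute at most $\varepsilon_j$ together, which proves the first bound.

For the second, put $R=\{1,\ldots,k\}$. We must sum $\omega_K$ over the pairs $(g,K)$ with $K\subset\mathrm{Fix}\,g\not\subset R$.

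If $K\supset R^c$, then $g=1$, because the $L_i$ with $i\in R$ and $\mathbf Z^{R^c}$ span $\mathbf Z^N$. These terms total at most $D^{-1}\prod(m_i-1)$.

If $K\not\subset R$ and $K\not\supset R^c$, then $j>k$. These terms total at most $\sum_{j>k}\varepsilon_j$.

If $K\subset R$, then $g\in G_{K\cup\{j\}}$ for some $j>k$. By Lemma 1.2 there are at most $2M(q_{k+1}+\cdots+q_{n+1})\prod_Kq_i$ such $g$. These terms total at most $2^{k+1}\theta_kM(q_{k+1}+\cdots+q_{n+1})\le\sum_{j>k}\varepsilon_j$. $\square$

### 2.2 Sectors with a small fixed set

The second main term is expressed by $q$. We now bound the first by $p$.

**Lemma 2.2** *Suppose $k\le n$ and $\Delta_k=1$. Then $b_k\le2^{n/2}D$. If all $p_i>0$ and $\sigma_k<1/3$, then*
$$b_k\le\frac1{1-3\sigma_k}\cdot\frac{D}{p_yp_z\det E}\prod_{i\in S}\Big(\frac1{p_i}-1\Big).$$

**Proof:** Call a set of indices *closed* if no pointer leaves it. Every $\mathrm{Fix}\,g$ is closed. Let $R=\{1,\ldots,k\}$, and let $I\subset R$ be closed.

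*Step 1. The $E_i$, $i\in I$, generate $\Lambda\cap\mathbf Z^I$, and they are its only nonnegative elements of degree 1.*

Write an element as $a=\sum_I\lambda_iE_i$ with rational $\lambda_i$. Its degree $\sum\lambda_i$ is an integer, so $\sum\lambda_iL_i$ is integral. Since $\Delta_k=1$, the $\lambda_i$ are integers.

Suppose that $a\ge0$ has degree 1, and that the negative $\lambda_j$ have sum $-\nu<0$. The positive ones have sum $\nu+1$. Summing $e_j\lambda_j+\sum_{\pi(i)=j}\lambda_i\ge0$ over the negative $\lambda_j$ gives $2\nu\le\nu+1$. So there is just one negative coefficient, $\lambda_j=-1$. Moreover $e_j=2$, and every $i$ with $\lambda_i>0$ points to $j$. If $j$ has no pointer, take any such $i$. If $j$ has a pointer, take $i=\pi(j)$, for which $a_i\ge0$ forces $\lambda_i>0$. In both cases $2E_i-E_j$ is a pure power of $x_i$, contrary to the choice of $E_i$.

*Step 2. The value of $h(I)$ for $I=\mathrm{Fix}\,g\subset R$.*

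By Step 1 and (Q), the monomials of $W_I$ are exactly the $x^{E_i}$ with $i\in I$, and no two elements of $I$ point to the same index. So $I$ is a disjoint union of chains and cycles.

Stratify $\{W_I=1\}/G$ by the set $K$ of nonzero coordinates. If $K$ is closed, the stratum is $\{\sum_K\xi_i=1\}\subset(\mathbf C^*)^K$, of Euler number $(-1)^{|K|-1}$. Otherwise there are fewer monomials than variables, and the Euler number is 0. Thus
$$h(I)=\sum_{K\subset I\text{ closed}}(-1)^{|I\setminus K|}.$$
This is multiplicative over components. It is 1 for a chain with an even number of vertices, 2 for an even cycle, and 0 for an odd chain or cycle. The first assertion follows.

*Step 3. Counting.*

Let $R^\circ$ be the largest closed subset of $R$. By Step 1, $G$ surjects onto the product, over the components $C$ of $R^\circ$, of the groups $\{x^{E_i}=1,\ i\in C\}$. Such a group has order $\det E_C$. Give each of its elements weight 1 if its fixed set is an even chain (possibly empty), weight 2 if it is an even cycle, and weight 0 otherwise. If $A_C$ is the total weight, then
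$$b_k\le D\prod_C\frac{A_C}{\det E_C}.\tag{5}$$
We claim that $A_C\le\prod_C(1/p_i-1)$.

Suppose $C$ contains a cycle of length $\ell$. By (3), a proportion $1/\delta$ of the elements fixes the cycle, where $\delta=\prod_{\rm cycle}e_i-(-1)^\ell$. These elements have weight at most $1+(-1)^\ell$, and the others have weight 1. So $A_C\le\prod_Ce_i$. Every vertex of $C$ has a pointer, so the claim follows from (4).

Suppose $C$ is a tree. Let $C_i$ consist of $i$ and the vertices of $C$ leading to $i$, and put $\nu_i=\prod_{C_i}(1/p_l-1)$. By (4), $\prod_{C_i}e_l\le\nu_i/(1-p_i)$. Solve $x^{E_l}=1$ for $l\in C_i$, with $x_{\pi(i)}$ set equal to 1. Let $A_i$ and $O_i$ count the solutions whose fixed set is an even, respectively odd, chain. Let $j$ run over the vertices of $C$ pointing to $i$. Separating the cases $x_i\neq1$ and $x_i=1$ gives
$$O_i\le\prod_jA_j,\qquad A_i\le(e_i-1)\prod_j\frac{\nu_j}{1-p_j}+\sum_jO_j\prod_{j'\ne j}A_{j'}.$$
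We show by induction that $A_i\le\nu_i$ and $O_i\le\nu_ip_i/(1-p_i)$. The second is immediate. For the first, put $Q=\prod_j(1-p_j)$. Then
$$\frac{e_i-1}Q+\sum_j\frac{p_j}{1-p_j}\le\frac1{p_i}-1,$$
because $e_i/Q\le1/p_i$ and $1/Q\ge1+\sum p_j/(1-p_j)$. This proves the claim.

Finally, $\det E$ is the product of the $\det E_C$ and the principal minor on the complement of $R^\circ$. Every element of $R\setminus R^\circ$ points outside $R^\circ$. Every odd cycle outside $R^\circ$ contains some $j>k$, and contributes at most $1+q_j/2$ to (3). By (4), that minor is therefore at most
$$\frac1{1-\sigma_k/2}\prod_{i\in R\setminus R^\circ}\Big(\frac1{p_i}-1\Big)\prod_{i>k}\frac1{p_i}.$$
Combine this with (5) and with $\prod_{k<i\le n}(1-p_i)\ge1-2\sigma_k$. $\square$

## 3 Comparison with Sylvester's sequence

### 3.1 Two comparison lemmas

**Lemma 3.1** *Let $x_1\ge\cdots\ge x_r>0$ and $x_i^*>0$ satisfy $\sum_{i\ge j}x_i\ge\sum_{i\ge j}x_i^*$ for all $j$. Then $\prod x_i\ge\prod x_i^*$. If also all entries are at most $1/2$ and $x_r\le x_{r-1}/2$, then $x_r^{-1}\prod_{i<r}(1/x_i-1)$ is at most the same expression in $x^*$.*

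**Proof:** Both statements have the form $\sum f_i(x_i)\le\sum f_i(x_i^*)$, with $f_i(x)$ equal to $-\log x$ or $\log(1/x-1)$. These functions are convex, and the numbers $w_i=-f_i'(x_i)$ are positive and nondecreasing. The left side minus the right is at most $\sum w_i(x_i^*-x_i)$, which is nonpositive by summation by parts. $\square$

**Lemma 3.2** *Let $x$ be $q$ or $p$ in decreasing order, let $k\le n$, and let $\Delta$ be the minor of $L$ on the indices of the first $k$ entries. Put $\tau_j=1-\sum_{i\le j}x_i$, and define $\tau_j^*$ likewise for positive $x_1^*,\ldots,x_k^*$. If $\tau_j\ge\tau_j^*$ for $j<k$, and $\tau_k^*\le\Delta x_1^*\cdots x_k^*$, then $\tau_k\ge\tau_k^*$. In particular $\tau_k\ge1/t_k$.*

**Proof:** If $\tau_k<\tau_k^*$, then Lemma 3.1 applies to the first $k$ entries. Lemma 1.1 then gives $\tau_k\ge\Delta\prod x_i\ge\Delta\prod x_i^*\ge\tau_k^*$, a contradiction. For the last assertion use induction with $x_i^*=1/s_i$. $\square$

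### 3.2 The two smallest weights

From now on we assume the hypothesis of Theorem 2. Put
$$B=2t\mu,\qquad u=t_{n-1},\qquad v=s_{n-1},\qquad\lambda_0=2^{n+2}.$$
Since $0.2789<\mu/t=\prod_{i\le n}(1-1/s_i)<0.28$, we have
$$b>\Big(1-\frac1{8s_n}\Big)B>0.557\,t^2.\tag{6}$$
The numerical estimates below involve ratios such as $2^n/s_n$, which decrease with $n$. It suffices to check them for $n=5$, where $v=43$, $u=1806$, $t=3263442$ and $\lambda_0=128$.

**Lemma 3.3** *We have $\sigma<\lambda_0/t$ and $Z\le1.08\,t/\sigma$.*

**Proof:** Let $\lambda=\min(t\sigma,\lambda_0)\ge1$. We compare the decreasing rearrangement of $(q_1,\ldots,q_n,\sigma)$ with
$$\big(1/s_1,\ldots,1/s_{n-1},\ (s_n-\lambda)/t,\ \lambda/t\big).\tag{7}$$
Each entry is at least $\lambda/t$, because $q_n\ge\sigma_{n-1}/3\ge s_n/3t$. For $i<n$, any $n+1-i$ entries have sum at least $1/t_i$. Indeed, the sum is at least $\sigma_i$ if $\sigma$ is among them, and at least $q_i+\cdots+q_n\ge\sigma_{i-1}/2$ otherwise. Lemma 3.1 gives
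$$Z\le\frac{ut^2}{\lambda(s_n-\lambda)}\le\frac{1.08\,t^2}\lambda .$$
By Chebyshev's sum inequality, $\sum_{j\le n+1}2^jq_j\le\lambda_0/6$. If $\lambda=\lambda_0$, Lemma 2.1 would give $b\le2Z(2+\lambda_0/6)<0.4\,t^2$, contrary to (6). $\square$

For $x=q$ or $p$, put $\sigma(x)=x_y+x_z$. By (4), $\sigma(x)\le2\sigma<1/6u$, whereas the $n$-th largest entry of $x$ is at least $1/3u$. So $S$ also carries the $n$ largest entries of $p$. After sorting these, the second part of Lemma 3.1 applies to
$$\Phi(x)=\frac1{\sigma(x)}\prod_{i\in S}\Big(\frac1{x_i}-1\Big).$$
Comparison with (7) gives, for $1\le\lambda\le2$,
$$\sigma(x)\ge\frac\lambda t\ \Longrightarrow\ \Phi(x)\le\frac{u^2+\lambda-1}{u\lambda(u+1-\lambda)}\,t\mu.\tag{8}$$
In particular $\Phi:=\max(\Phi(q),\Phi(p))\le t\mu$, and
$$2\varepsilon_{n+1}=\lambda_0\sigma\Phi(q)\le\lambda_0^2\mu\le0.11B/v.\tag{9}$$

Each main term of Lemma 2.1 can be nearly $2\Phi$. The next lemma shows that their sum is hardly larger.

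**Lemma 3.4** *If $k\le n$, $\Delta_k=1$ and $\sigma_k<1/3$, then*
$$b\le\frac{2\Phi+0.25B/v}{1-3\sigma_k}+2\sum_{j=k+1}^n\varepsilon_j+0.11B/v .$$

**Proof:** The numbers $\alpha=Dq_z$ and $\beta=Dq_y$ are positive integers, and
$$\frac1D\prod(m_i-1)\le\Phi(q)\Big(\frac1\alpha+\frac1\beta\Big)\le2\Phi .$$
If $D\le t^{3/2}$, then $b_k\le2^{n/2}t^{3/2}\le0.25B/v$, and we conclude by Lemma 2.1 and (9). So suppose $D>t^{3/2}$.

We claim that $p_y,p_z>0$. Suppose $p_z=0$; the other case is symmetric. Then every other index points to $z$. Form the matrix whose rows are the $L_i$ for $i\in S$, the vector $\mathbf 1$, and the exponent of a monomial of $W$ without $x_z$. Evaluate it on the basis consisting of $q$ and the unit vectors indexed by $S\cup\{z\}$. The result is block triangular, which shows that the original determinant is $\pm\Delta_n/q_y$. The rows lie in $\Lambda$, so $D\le\Delta_n/q_y$. But $\Delta_n\le\sigma^2Z\le1.08\lambda_0$ and $q_y\ge p_y/2\ge1/2t$. This contradicts $D>t^{3/2}$.

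The $E_i$ span a sublattice of index $\det E/D$ in $\Lambda$, and $\sum p_iE_i=\mathbf 1\in\Lambda$. So $\alpha'=p_y\det E/D$ and $\beta'=p_z\det E/D$ are positive integers. Lemma 2.2 now reads
$$b_k\le\frac{\Phi(p)}{1-3\sigma_k}\Big(\frac1{\alpha'}+\frac1{\beta'}\Big).$$
We have $1/t\le\sigma(p)\le2\alpha'p_z\le4\alpha\alpha'/D$, and likewise $1/t\le4\beta\beta'/D$. Therefore
$$\frac1\alpha+\frac1{\alpha'}+\frac1\beta+\frac1{\beta'}\le2+\frac1{\alpha\alpha'}+\frac1{\beta\beta'}\le2+\frac{8t}D .$$
Since $8t\Phi/D\le2.24\,t^{3/2}\le0.25B/v$, the lemma follows. $\square$

### 3.3 Unimodularity

**Lemma 3.5** *For $5\le j\le n$ we have $q_jZ\le2t^2/s_j$. Moreover $Z>0.031\,t^2$ and $\sigma_{n-1}<1/24$.*

**Proof:** In the decreasing vector $(q_1,\ldots,q_n,\sigma)$, replace $q_{j-1},q_j$ by $2q_{j-1},1/s_j$. We check that any $n+1-i$ entries still have sum at least $1/t_i$. The sum can drop only if position $j$ is used and position $j-1$ is not. In that case:

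- if $i\ge j-1$, the sum is at least $1/s_j+1/t_{i+1}\ge1/t_i$ (for $i=n$ it is $1/s_j\ge 1/t$);
- if $2\le i\le j-2$, it is at least $\sigma_{i-1}-q_{j-1}-q_j\ge\sigma_{i-1}/3\ge1/t_i$;
- if $i=1$, it is at least $1-q_{j-1}-q_j\ge1/2$.

By Lemma 3.1 the new vector has product at least $t^{-2}$. This is the first assertion.

It follows that $\sum_{j=5}^n\varepsilon_j\le4t^2\sum_{j\ge5}2^j/s_j<0.071\,t^2$. The numbers $q_j\theta_{j-1}$ for $j\le4$ decrease. Their sum is $1-\theta_4\le3/4$, since $1-x\ge4^{-x}$ on $[0,1/2]$. So Chebyshev's inequality gives $\sum_{j\le4}\varepsilon_j\le45M/8$. Lemma 2.1 and (9) now give $b\le15.25Z+0.072\,t^2$, and hence $Z>0.031\,t^2$ by (6). Finally $\sigma_{n-1}\le2/(0.031s_n)+\sigma<1/24$. $\square$

We need one more family of comparison vectors. For $j\le n$ put
$$r_j=t_{j-1}(t_{j-1}+2)/2,\qquad r_i=r_{i-1}(r_{i-1}+1)\quad(i>j),$$
$$x^{(j)}=\Big(\frac1{s_1},\ldots,\frac1{s_{j-1}},\ \frac1{t_{j-1}+2},\ \frac1{r_j+1},\ldots,\frac1{r_{n-1}+1},\ \frac1{r_n}\Big).$$
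For $j\le i\le n$, the first $i$ entries have sum $1-1/r_i$ and product $1/2r_i$. By Lemma 3.2, a $j$-th minor at least 2 forces $\tau_j\ge1/r_j$. If $\tau_j\ge1/r_j$ and all later minors are at least 2, then $\tau_i\ge1/r_i$ for $j\le i\le n$.

**Lemma 3.6** $\Delta_n=1$.

**Proof:** Suppose $\Delta_n\ge2$. Comparing both $q$ and $p$ with $x^{(n)}$ gives $2\Phi\le B(u+2)/2u\le0.501B$. We shall find $k$ with
$$\Delta_k=1,\qquad\sigma_k<1/24,\qquad2\sum_{j=k+1}^n\varepsilon_j\le0.3B .$$
Lemma 3.4 then gives $b<0.9B$, a contradiction.

If $\Delta_{n-1}=1$, take $k=n-1$. By Lemma 3.5, $2\varepsilon_n\le2^{n+3}t^2/s_n<0.3B$.

Now let $\Delta_{n-1}\ge2$, and put $r=t_{n-3}(t_{n-3}+2)/2\ge24$. If $\sigma_{n-2}\ge1/r$, comparison with $x^{(n-2)}$ gives
$$Z\le2\Big(\frac{24}{42}\cdot\frac{25}{43}\cdot\frac{601}{1807}\Big)^2t^2<0.025\,t^2,$$
contrary to Lemma 3.5. So $\sigma_{n-2}<1/r$, and hence $\Delta_{n-2}=1$. Take $k=n-2$. Comparison with $x^{(n-1)}$ gives
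$$\theta_nM\le2\Phi(q)\le\frac{43}{42}\Big(\frac{22}{43}\Big)^2\frac{925}{1807}\,B<0.14B .$$
Since $2^n/r\le4/3$, we obtain
$$2(\varepsilon_{n-1}+\varepsilon_n)\le\tfrac32\,2^n\sigma_{n-2}\theta_{n-2}M\le2\cdot\tfrac{24}{23}\,\theta_nM<0.3B.\qquad\square$$

### 3.4 The first $n$ monomials

**Lemma 3.7** *After renumbering $S$, we have $e_i=s_i$ for all $i\in S$, and no element of $S$ points into $S$.*

**Proof:** Suppose both $\sigma(q)$ and $\sigma(p)$ are at least $(1+1/v)/t$. Then (8) gives $2\Phi\le(1-0.97/v)B$. Lemma 3.4 with $k=n$ gives $b<(1-0.6/v)B$, contrary to (6). So
$$\sigma(x)<(1+1/v)/t\tag{10}$$
for $x=q$ or for $x=p$. Number $S$ so that this $x$ decreases, and let $L_S$ be the corresponding block of $L$.

*All leading minors of $L_S$ are 1.* Otherwise $\tau_j\ge1/r$ for some $2\le j<n$, where $r=t_{j-1}(t_{j-1}+2)/2$. (If the first minor is at least 2, then $x_1\le1/3$, so $\tau_2\ge1/3$ and $j=2$ works.) Continue the first $j$ entries of $x^{(j)}$ by $2/(2r+1)$. Lemma 3.2 gives
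$$1/\tau_{j+1}\le w:=r(2r+1)\le\tfrac67t_{j+1}.$$
Continuing by $1/(w+1)$ replaces $w$ by $w(w+1)$, and so on. We arrive at $1/\sigma(x)\le6t/7$, contrary to (10).

*There is no pointer inside $S$.* The matrix $L_S$ has positive leading minors and nonpositive off-diagonal entries, so $L_S^{-1}\ge0$ entrywise. We have $L_Sq_S\le\sigma(q)\mathbf 1$ and $L_S^Tp_S\le\sigma(p)\mathbf 1$. It follows that
$$1/\sigma(x)\le U:=1+\mathbf 1^TL_S^{-1}\mathbf 1 .$$
Border $L_S$ by a last row and column with all entries $-1$. Eliminate the indices $1,\ldots,n$ in turn by Gaussian elimination. All pivots are 1, and the final entry is $-U$.

Consider only entries not on the diagonal of $L_S$. They stay nonpositive, and step $l$ replaces $|a_{cd}|$ by $|a_{cd}|+|a_{cl}||a_{ld}|$. After step $l$ their absolute values are therefore at most $t_l$.

Suppose there is a pointer between $i<j$ in $S$. Transposing if necessary, we may assume that $a_{ij}=0$ initially. After step $i-1$ we have $|a_{ij}|\le t_{i-1}-1$. For $i\le l<j$, the entries of column $j$ after step $l$ are then bounded by $(1-1/s_i)t_l$. After step $j$ all entries are bounded by
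$$t_{j-1}+(1-1/s_i)t_{j-1}^2\le\frac{s_i}{s_i+1}\,t_j .$$
This ratio persists in the later steps. So $U\le tv/(v+1)$, contrary to (10).

Thus $L_S=\mathrm{diag}(e_i)-\mathbf 1\mathbf 1^T$. Its leading minors $e_1\cdots e_j(1-\sum_{i\le j}1/e_i)$ all equal 1, and this gives $e_j=s_j$ by induction. $\square$

## 4 The extreme hypersurfaces

### 4.1 Reduction to two variables

The roles of $y$ and $z$ are now symmetric. Divide $S$ into $S_y,S_z,S_0$, according as $i$ points to $y$, to $z$, or nowhere. Since $\Delta_n=1$, there is a projection $\mathbf Z^N\to\mathbf Z^{\{y,z\}}$ whose kernel is spanned by the $L_i$, $i\in S$. It preserves $\Lambda$ and degrees. It sends $\mathbf 1$, and each $E_i$ with $i\in S$, to
$$c=\mathbf 1-\sum_{i\in S}\frac t{s_i}L_i=(c_y,c_z),\qquad c_y=t\Big(1-\sum_{S_y}\frac1{s_i}\Big),\quad c_z=t\Big(1-\sum_{S_z}\frac1{s_i}\Big).$$
The lattice $\Lambda\cap\mathbf Z^{\{y,z\}}$ has index $D$. It has a basis consisting of $c$, of degree 1, and $\omega=(\alpha,-\beta)$, of degree 0. Here $D=\alpha c_z+\beta c_y$, and $\alpha=Dq_z$, $\beta=Dq_y$ as before.

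Let $\prod x_l^{k_l}$ be a monomial of $W$ with $k_y=0$. Put $\kappa=\sum_Sk_l/s_l$ and $\kappa_y=\sum_{S_y}k_l/s_l$. The projection of its exponent lies in $c+\mathbf Z\omega$, so
$$\kappa c_y-\kappa_y\equiv c_y\pmod\alpha.\tag{11}$$
Similarly $L_z$ projects into $\mathbf Z\omega$. Hence $\alpha$ divides
$$a=\begin{cases}c_y&\text{if $z$ has no pointer},\\ c_y-1&\text{if }\pi(z)=y,\\ c_y-(c_y-\delta)/s_l&\text{if }\pi(z)=l\in S,\end{cases}\tag{12}$$
where $\delta=1$ if $l\in S_y$ and $\delta=0$ otherwise. If $c_y\ge2$, this gives $\alpha\le c_y$. If $c_y=1$, then $S_y=S$, and (11) gives $\alpha=1$. So $\rho_y=c_y/\alpha$, and likewise $\rho_z=c_z/\beta$, lies in $[1,t]$.

**Lemma 4.1** *One of the following holds, and likewise with $y,z$ and $\alpha,\beta$ interchanged.*

- (A) *$\alpha=1$, $S_y=\emptyset$, and $z$ has no pointer.*
- (B) *$\alpha=c_y$, $|S_y|\le1$, and $z$ has no pointer.*
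- (C) *$\alpha=t-1$, $S_y=\emptyset$, and $z$ points to $y$.*

**Proof:** Put $\gamma=\prod_{S_0}(1-1/s_i)$ and $\eta=\gamma c_yc_z/t\mu$. Then $\eta\le1$, since $c_y\le t\prod_{S_y}(1-1/s_i)$ and similarly for $c_z$. By (5),
$$b_n\le\gamma D=\eta t\mu(1/\rho_y+1/\rho_z).$$
Also $\prod_S(m_i-1)\le\mu(1+3n\sigma)$, because $m_i\le s_i/(1-\sigma)$. Finally $m_ym_z/D=\rho_y+\rho_z\le2/\sigma$. So Lemma 2.1 gives
$$\frac b\mu\le\Big(\rho_y+\frac{\eta t}{\rho_y}\Big)+\Big(\rho_z+\frac{\eta t}{\rho_z}\Big)+6n+1.001\lambda_0 .$$
Each bracket is at most $t+1$, and $b/\mu>2t-u/4$. Hence each bracket exceeds $t-u/2$. In particular $\rho_y>t/2$ or $\rho_y<2$.

Suppose $\rho_y>t/2$. Then $\alpha=1$ and $c_y>t-u/2-2$, so $S_y=\emptyset$. The exponent $c-t\omega$ is a pure power of $x_z$, so $z$ has no pointer. This is (A).

Suppose $\rho_y<2$. Then $\eta\alpha/c_y>1-0.6/s_n$. In particular $c_y\ge\eta\mu>0.27t$, and $\alpha=a$ in (12). The third case of (12) would give $\alpha/c_y<1-0.6/s_n$, so it does not occur. In the other two cases $\alpha>t/4$, and it remains to bound $S_y$. Note that a product of at most three distinct $s_l$, $l\in S$, is at most $t/6$.

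Let $\alpha=c_y$, and suppose $S_y$ contains $i\ne i'$. By (Q), $W$ contains a monomial $x_lx_i^kx_{i'}^{k'}$ with $l\ne y$. Let $P\le t/6$ be a common denominator of its $\kappa$ and $\kappa_y$. By (11), $\alpha$ divides $P\kappa_y$. This is impossible, since $0<\kappa_y\le1/(1-\sigma)$. So (B) holds.

Let $\alpha=c_y-1$, and suppose $i\in S_y$. By (Q), $W$ contains a monomial $x_lx_i^kx_z^{k'}$ with $l\ne y$. With $P$ as before, (11) shows that $\alpha$ divides $P(1-\kappa+\kappa_y)$. This is impossible, since $0\le\kappa-\kappa_y\le1/2$. So (C) holds. $\square$

### 4.2 Proof of Theorems 1 and 2

By Lemmas 3.7 and 4.1, no two indices point to the same index. So $W_0=\sum x^{E_i}$ is a sum of chains and cycles, and it has an isolated critical point [KS1]. Both $W$ and $W_0$ lie in the connected family of quasismooth $G$-invariant polynomials of degree 1. The summand $\sum_{S_0}x_i^{s_i}$ splits off from $W_0$, and $|S_0|\ge n-2$. So $\{W_0=0\}$ is a twist image by section 1.2. Let $X_0$ be its quotient by $G$.

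By Lemma 4.1, $E_z=c-d\omega$, where $d=t$ in case (A) and $d=1$ in cases (B) and (C). Similarly $E_y=c+d'\omega$ with $d'\in\{1,t\}$. The degree zero part of $\Lambda$ has the basis $L_1,\ldots,L_n,\omega$. In the corresponding torus coordinates $\xi_1,\ldots,\xi_n,w$, the equation of $X_0$ is
$$(\xi_1+\cdots+\xi_n)\,\xi_1^{t/s_1}\cdots\xi_n^{t/s_n}+w^{-d}+w^{d'}=0 .$$
Projection to $w$ is a fibration of constant modulus, as one sees by rescaling the $\xi_i$.

The same computation for $X_1,X_2,X_3$ gives $(d,d')=(t,t),(t,1),(1,1)$. So $X_0$ is birational to one of them, and by section 1.1 it shares its $b$ and $\chi$ with that variety and with $X$. If the hypothesis of Theorem 2 fails, then $|\chi|\le b<(2t-4)\mu$. This proves all the bounds for $n\ge5$.

It remains to count weight systems for odd $n$. The group $G$ acts faithfully on $(x_y,x_z)$, so $J$ has order $D/\gcd(\alpha,\beta)$. Thus $G=\langle J\rangle$ exactly when $\gcd(\alpha,\beta)=1$.

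The minimum of $\chi$ requires type (A) twice, which gives the weights of $X_1$. The maximum requires that neither type be (A). Types (B,B) and (C,C) are excluded, because $\gcd(\alpha,\beta)$ is then divisible by $s_l$ for $l\in S_0$, respectively by $t-1$. Type (B,C) gives $X_3$ and the $n$ polynomials
$$\sum_{l\in S,\ l\ne i}x_l^{s_l}+x_i^{s_i}x_y+x_y^{2(t-t/s_i)}x_z+x_z^{2t-1},\qquad i\in S .$$
Conversely, these have distinct weight systems of sum 1. For each of them $E_y-c=c-E_z=(c_y,1-t)$ is primitive, since every prime factor of $c_y=t_{i-1}t/s_i$ divides $t$. So $d=d'=1$, and the hypersurface is birational to $X_3$. $\square$

## 5 Threefolds with several K3-fibrations of constant modulus

### 5.1 Uniformisation

We use a standard construction. Suppose a smooth polarized family over a curve $U$ has all fibers isomorphic to one polarized variety $F$ with finite automorphism group $A$. The scheme $I$ of isomorphisms from $F$ to the fibers is an étale $A$-torsor over $U$, and the family is $(I\times F)/A$. After shrinking $U$, this applies to any projective fibration of constant modulus by K3 surfaces or by curves of genus one.

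Now let $f_1,f_2:X\to\mathbf P^1$ be different K3-fibrations of constant modulus on a Calabi–Yau threefold. We obtain rational quotient maps $\psi_i:C_i\times S_i\dashrightarrow X$ by finite groups $G_i$, with $C_i$ a smooth projective curve and $S_i$ a K3 surface.

The volume form $\Omega$ pulls back to $\eta_i\wedge\omega_i$, with $\eta_i$ and $\omega_i$ holomorphic on the two factors. The group $G_i$ multiplies $\eta_i$ by roots of unity. So $\eta_i$ descends to a square integrable form on $\mathbf P^1$, defined up to roots of unity.

The map $f_2$ is nonconstant on a general fiber of $f_1$. Its fiber class restricts to a $G_1$-invariant class on $S_1$, which defines a genus one fibration $\varphi_1:S_1\to\mathbf P^1$. Thus $f_2\psi_1(c,x)=F(c,\varphi_1(x))$ for a rational function $F(c,s)$ on $C_1\times\mathbf P^1$. Define $\varphi_2$ in the same way.

**Lemma 5.1** *The fibration $\varphi_1$ has constant modulus.*

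**Proof:** The general fibers of $\varphi_1$ and of $\varphi_2$ map to the same family of curves in $X$, namely the components of the general fibers of $(f_1,f_2)$. Suppose that their invariant $j$ is not constant. Near a general point of the base of this family, both $(u_1,j)$ and $(u_2,j)$ are coordinates, where $du_i=\eta_i$. Integrating $\Omega$ over a nonzero one-cycle of the fiber gives
$$P_1(j)\,du_1\wedge dj=P_2(j)\,du_2\wedge dj,$$
where $P_i(j)\,dj\ne0$ is the period of $\omega_i$. Locally $s$ is a function of $j$ alone. Hence
$$F^*\eta_2=a(s)(\eta_1+\xi\,ds),\qquad a\neq0,\qquad \xi=\frac{\partial F/\partial s}{\partial F/\partial u_1}.$$
Here $\xi$ is a rational function on $C_1\times\mathbf P^1$.

This form is closed, so $d\xi(\cdot,s)=(a'(s)/a(s))\,\eta_1$ on $C_1$. A rational function with holomorphic differential is constant. Therefore $a$ is constant and $\xi$ depends only on $s$.

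For general $c$, the pullback $F(c,\cdot)^*\eta_2$ is then the rational form $a\,\xi(s)\,ds$ on $\mathbf P^1$, up to a root of unity. It is square integrable, hence holomorphic, hence zero. So $F(c,\cdot)$ is constant, a contradiction. $\square$

Apply the construction above to $\varphi_1$, with a $G_1$-invariant polarization. Then $S_1$ is birational to $(I\times E)/A$ for an elliptic curve $E$, and $G_1$ acts on $I$, commuting with $A$. So $X$ is birational to $(C_1\times I\times E)/(G_1\times A)$. Passing to a component of $I$ and its stabilizer proves the first assertion of Theorem 3.

### 5.2 An example with infinitely many fibrations

Let $E$ be the elliptic curve with an automorphism $\zeta$ of order 3 fixing the origin. Let $Y$ be the K3 surface which resolves the nine $A_2$ points of $(E\times E)/\langle(\zeta,\zeta^{-1})\rangle$. It has Picard number 20, so $\mathrm{Aut}(Y)$ is infinite by Shioda and Inose [SI].

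Let $\tau$ be the automorphism induced by $(\zeta,1)$. It preserves the 18 exceptional curves and the two fiber classes, so it acts trivially on $\mathrm{Pic}\,Y$. Any commutator with $\tau$ acts trivially on $\mathrm{Pic}\,Y$ and on the two-form. By the Torelli theorem, $\tau$ is central.

The second projection gives a $\tau$-invariant elliptic fibration $\varphi:Y\to\mathbf P^1$, with a section and three fibers of type $IV^*$. By the Shioda–Tate formula it has finitely many sections. These and the components of the singular fibers span $\mathrm{Pic}\,Y\otimes\mathbf Q$, so the stabilizer of $\varphi$ in $\mathrm{Aut}(Y)$ is finite. Hence the maps $\varphi\circ g$, $g\in\mathrm{Aut}(Y)$, give infinitely many different fibrations. Each is $\tau$-invariant, and its general fiber is $E$, with $\tau$ acting as $\zeta$.

Let $X$ be a projective crepant resolution of the Borcea–Voisin type quotient $(Y\times E)/\langle(\tau,\zeta^{-1})\rangle$. It exists by [BKR], and it is a Calabi–Yau threefold. Each $\varphi\circ g$ induces a morphism $X\to\mathbf P^1$. Its general fiber has trivial canonical class and is birational to $(E\times E)/\langle(\zeta,\zeta^{-1})\rangle$, so it is isomorphic to $Y$. This completes the proof of Theorem 3. $\square$

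**Remark:** The example proposed in [HS, Theorem 2], the resolved hypersurface of degree 12 in $\mathbf P_{(1,1,2,2,6)}$, has Picard number 2 [CFKM]. It cannot have two K3-fibrations, since their fiber classes would span $\mathrm{Pic}\otimes\mathbf Q$ and the cubic form would vanish. The existence statement itself holds, as the example above shows.
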